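\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Weak approximation at bad places]{Weak approximation for cubic hypersurfaces at places of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth cubic hypersurface with a rational point over a global function field of characteristic at least $5$. With no further condition on the constant field or the residue fields, we prove the following. (1) In dimension at least $3$, weak approximation holds at all places where $X$ has a regular cubic model. For fourfolds it also holds wherever the reduction has $ADE$ singularities, and for threefolds wherever it has at most five nodes. (2) For surfaces, the Brauer--Manin obstruction is the only one at places with a regular cubic model, three types of fiber excepted. (3) For subschemes of length $3$, weak approximation holds at all places, subject to the Brauer--Manin obstruction in dimension $2$.
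\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K=\FF_q(B)$ be the function field of a curve over a finite field, and let $X$ be a smooth projective $K$-variety. For a finite set $S$ of places, write $K_S=\prod_{v\in S}K_v$. One says that $X$ satisfies \emph{weak approximation} at $S$ if $X(K)$ is dense in $X(K_S)$. For cubic hypersurfaces, Colliot-Th\'el\`ene's conjecture predicts that this always holds in dimension at least $3$, and that the Brauer--Manin obstruction explains every failure in dimension $2$.

Over $\FF_q(t)$ in characteristic at least $5$, the circle method gives weak approximation in dimension at least $6$ \cite{BV}, and in dimension $5$ for diagonal equations \cite{GH}. Over function fields of complex curves, Hassett and Tschinkel \cite{HT} treated bad places of regular models, and Tian \cite{Ti1} treated all places.

In small dimension over $\FF_q(B)$, the closest result is due to Tian and Zhang \cite[Theorem 1.1]{TZ}, following Hu \cite{Hu}. If there is a rational point, they obtain weak approximation at places of good reduction whose residue fields have at least $11$ elements. The following theorem allows bad reduction and all residue fields.

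\begin{thm}\label{thm:main}
Let $X$ be a smooth cubic hypersurface of dimension $n\ge2$ over a global function field $K$ of characteristic at least $5$, with $X(K)\neq\emptyset$. Let $S$ be a finite set of places of mild reduction. If $n\ge3$, then $X(K)$ is dense in $X(K_S)$. If $n=2$, then $X(K)$ is dense in the image of the Brauer--Manin set in $X(K_S)$.
\end{thm}

Here $v$ is a place of \emph{mild reduction} if $X_v=X\times_KK_v$ is the generic fiber of a flat cubic hypersurface $\mathcal X\subset\PP^{n+1}_{\OO_v}$, with geometric special fiber $\overline Y$, such that one of the following holds.
\begin{itemize}
\item[(a)] $\mathcal X$ is regular. If $n=2$, we also ask that $\overline Y$ not have singularity type $4A_1$, $2A_1+A_3$ or $A_1+A_5$.
\item[(b)] $n=3$ and $\overline Y$ has at most five singular points, all ordinary double points.
\item[(c)] $n=4$ and $\overline Y$ has only $ADE$ singularities.
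\item[(d)] $n\ge5$.
\end{itemize}
In (b) and (c) the total space may be singular, and the formal sections to be approximated may pass through its singular points. Case (a) gives a statement about all places.

\begin{cor}
In characteristic at least $5$, let $\mathcal X$ be a regular divisor of relative degree $3$ in a projective bundle over $B$, with smooth generic fiber $X$ of dimension at least $3$. If $X(K)\ne\emptyset$, then $X$ satisfies weak approximation at every finite set of places.
\end{cor}

For multisections we need no hypothesis on the reduction. Let $X^{(m)}$ be the variety of \'etale subschemes of $X$ of length $m$.

\begin{thm}\label{thm:multi}
Let $X$ and $K$ be as in Theorem \ref{thm:main}, and let $S$ be any finite set of places.
\begin{enumerate}
\item Suppose $n=2$ and $m\ge3$. If $(Z_v)\in X^{(m)}(K_S)$ extends to a family of local zero-cycles of degree $m$, indexed by all places and orthogonal to $\Br X$, then it lies in the closure of $X^{(m)}(K)$.
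\item If $n\ge3$, then $X^{(3)}(K)$ is dense in $X^{(3)}(K_S)$.
\end{enumerate}
\end{thm}

Over number fields, Chen and Zhang \cite{CZ} deduce statements of this kind from the conjecture for rational points over all finite extensions. Our argument runs in the opposite direction.

We do not prove the full conjecture for rational points. For $n=2,3,4$ the places that are not mild are left open, and characteristics $2$ and $3$, which \cite{TZ} allows, are not treated.

The arithmetic input is Tian's theorem on zero-cycles \cite{Ti2}. Passing from zero-cycles to weak approximation is a strategy of Salberger and Skorobogatov \cite{SS}. We lower the degree of a cycle by Coray's method \cite{Co}, as developed in \cite{CT,Po}. To reach degree one we use a construction of Alexeev and Schreieder \cite[\S4]{AS}, which we extend to a degenerate configuration of three concurrent tangent lines. Descent through quadratic extensions comes from \cite{SD2,Ko2,Hu,TZ}.

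\section{Preliminaries}

Throughout, $K$ and $X$ are as in Theorem \ref{thm:main}, and $S$ is a finite set of places.

\subsection{Approximable points}
For a $K$-variety $V$, call a point of $V(K_S)$ \emph{approximable} if it lies in the closure of $V(K)$. Morphisms over $K$ preserve this property. If $W$ is open in the projectivization of a vector bundle on $V$, then every point of $W(K_S)$ above an approximable point is approximable. A disjoint union of approximable subschemes is approximable.

On a smooth irreducible variety over a local field, a dense Zariski open subset is also dense in the local topology. So, to prove that a point is approximable, we may first move it slightly into general position.

\subsection{Lines and polar sections}
If the line $xy$ meets $X$ transversally, let $x\circ y$ be its third point. If $x$ and $y$ are approximable, or just the subscheme $x+y$, then so is $x\circ y$.

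In coordinates with $x=(1:0:\dots:0)$, the equation of $X$ reads
\begin{equation}\label{eq:F}
F=w^2z+wQ+C,
\end{equation}
where $z,Q,C$ are forms of degrees $1,2,3$ in the variables other than $w$. Projection from $x$ has degree two and is branched along the quartic
\[
f_x=Q^2-4zC .
\]
The \emph{polar section} $P_x=\{F=\partial_wF=0\}$ consists of the points $y$ whose tangent hyperplane $T_y$ contains $x$. Away from $z=0$ it projects isomorphically onto $f_x=0$. If $X$ is a surface and $x$ lies on none of its $27$ lines, then $f_x=0$ is a smooth curve.

\begin{lem}\label{lem:geom}
\begin{enumerate}
\item For general $x$, the form $Q|_{z=0}$ is nondegenerate and prime to $C|_{z=0}$, and $f_x$ and $P_x$ are geometrically irreducible.
\item There is a smooth $K$-morphism $\varphi$ from a nonempty open subset of an affine space to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) View $F$ as a trilinear form. If $Q|_{z=0}$ is generically degenerate, there is a nonzero vector $e$, rational in $x$, with $F(x,e,\cdot)=0$. Differentiating gives $F(\xi,e,e)=0$ for $\xi\in T_x$. So $F(e,e,\cdot)=cF(x,x,\cdot)$ for some $c$, and $e+\sqrt{-c}\,x$ is a singular point of $X$, which is absurd. The other claims follow by cutting with a general $\PP^3$ through $x$: the section is a smooth surface with no line through $x$.

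(2) By \cite{Ko1}, $X(K)$ is Zariski dense. For general $O,O'\in X(K)$, the sections $R=X\cap T_O$ and $R'=X\cap T_{O'}$ are $K$-rational and are not cones. The map $\circ:R\times R'\dashrightarrow X$ is smooth at $(r,r')$ unless the embedded tangent spaces $T_rR$ and $T_{r'}R'$ lie in one hyperplane. If that happened generically, $T_rR\cap T_{O'}=T_{r'}R'\cap T_O$ would be independent of $r$. In characteristic at least $5$ this makes $R$ a cone.
\end{proof}

\begin{lem}\label{lem:open}
For every $m\ge1$, the approximable points form an open subset of $X^{(m)}(K_S)$.
\end{lem}

\begin{proof}
Let $Z$ be approximable. It is given by a point $x\in X(A)$, where $A$ is an \'etale $K_S$-algebra. Let $O$ be the image under $\varphi$ of a general $K$-point, and let $\Omega\subset X(A)$ be the open image of the $A$-points. Choose a neighborhood $N$ of $x$ such that $y\circ(x'\circ O)\in\Omega$ for all $x',y\in N$.

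The subschemes given by points of $N$ form a neighborhood of $Z$. One of them is defined over $K$, so there is an \'etale $K$-algebra $L$ with $L\otimes K_S\cong A$ and a point $x'\in X(L)\cap N$. Each $y\in N$ equals $a\circ(x'\circ O)$ with $a\in\Omega$. By weak approximation on affine space, $a$ is a limit of $L$-points, and hence so is $y$.
\end{proof}

\subsection{Zero-cycles}
Let $X$ be a surface. Then $\Br X/\Br K=H^1(K,\Pic\overline X)$. This finite group is killed by $6$, and it vanishes if the Galois group acts through all of $W(E_6)$ \cite{SD1}. Write $A_0$ for the degree zero part of $\CH_0$, and $\widehat M$ for the $\ell$-adic completion of $M$.

\begin{thm}[Tian {\cite[Theorem 1.4]{Ti2}}]
For a smooth projective geometrically rational surface $X$ over $K$ and a prime $\ell\ne\operatorname{char}K$, the following sequence is exact:
\[
\widehat{\CH_0(X)}\to\prod_v\widehat{\CH_0(X_v)}\to\operatorname{Hom}(\Br(X)\{\ell\},\mathbb Q/\ZZ).
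\]
\end{thm}

\begin{cor}\label{cor:tian}
For our cubic surface $X$, every family of local zero-cycles of degree $m$ orthogonal to $\Br X$ comes from a class in $\CH_0(X)$.
\end{cor}

\begin{proof}
There are $72$ sets of six skew lines. Over the field of definition of each, $X$ is a blow-up of $\PP^2$. By restriction and corestriction, $72$ kills $A_0(X)$ and every $A_0(X_v)$. Subtract $m$ times a rational point, and apply the theorem with $\ell=2$ and $\ell=3$.
\end{proof}

\section{Proof of Theorem \ref{thm:multi}}

In the first two subsections $X$ is a surface.

\subsection{Lowering the degree}

\begin{lem}\label{lem:curve}
Let $Y$ be a blow-up of $X$ in rational points, $L$ a line bundle on $Y$, and $\Gamma_v\in|L|$ smooth connected curves over $K_v$ for $v\in S$. Let $D_v,E_v$ be effective divisors on $\Gamma_v$ with
\[
H^1(\Gamma_v,\OO(D_v))=H^1(\Gamma_v,L(-D_v-2E_v))=0 .
\]
If $D+E$ and $E$ are approximable in the Hilbert schemes of $Y$, then so is $D$.
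\end{lem}

\begin{proof}
For a divisor $W$ on $\Gamma\in|L|$ we have $H^1(Y,\mathcal I_W\otimes L)=H^1(\Gamma,L(-W))$, because $Y$ is geometrically rational. Where this group vanishes, the curves through $W$ form a projective bundle over the Hilbert scheme. Complete nonspecial linear systems on these curves also form projective bundles.

As $D_v$ is nonspecial, some $A_v\in|D_v+E_v|$ is disjoint from $E_v$. By the previous paragraph we can approximate $D+E$, then $\Gamma$, then $A$. Starting again, we can approximate $(A,E)$, then the curve $\Gamma\supset A+E$, and finally $D\in|A-E|$.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $Z$ and $W$ be disjoint \'etale subschemes over $K_S$, of lengths $m\ge3$ and $m'$. If $Z+W$ and $W$ are approximable, then so is $Z$.
\end{lem}

\begin{proof}
Let $H$ be the plane class. A curve in $|dH|$ has genus $g_d=1+3d(d-1)/2$. Fix a nonempty open set $U=\prod U_v\subset X(K_S)$ of approximable points.

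\emph{Step 1: replace $W$ by points of $U$.} For large $d$, choose smooth curves $\Gamma_v\in|dH|$ through $Z_v+W_v$ and a point of $U_v$. On $\Gamma_v$ the divisor $dH-Z_v-2W_v$ is nonspecial, with
\[
h^0=g_d-1+3d-m-2m'\ge g_d .
\]
Choose general points $P_1,\dots,P_{g_d}\in U$ on these curves. Lemma \ref{lem:curve} applies with $E=W$ and $D=Z+\sum P_i$. So $Z+\sum P_i$ is approximable. By Lemma \ref{lem:open} we may now move $Z$ and the $P_i$ into general position on $X$.

\emph{Step 2: remove the points one at a time.} It suffices to treat a general $D$ of length $\mu\ge3$ and a general point $E$. Suppose $L$ is very ample on $Y$, with $K_Y\cdot L<0$, sectional genus $g$, and $\dim|L|=r$. Suppose also that $g\le\mu\le r-2$. On a smooth $\Gamma\in|L|$, the bundle $L(-2E)$ has $h^0=r-2$ and $h^1=0$. So a general $D\subset\Gamma$ satisfies both vanishing conditions. These conditions are open, and they imply that $\Gamma$ deforms with $D+E$. Hence Lemma \ref{lem:curve} applies to general $(D,E)$ on $Y$.

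Let $Y$ be the blow-up in $j\le2$ general rational points, with exceptional curves $E_i$, and put $L=dH-2\sum E_i$. By Riemann--Roch the range for $\mu$ is
\[
g_d-j\le\mu\le g_{d+1}-3-3j .
\]
The pair $(d,j)=(2,1)$ covers $\mu=3$. The pairs $(d,0)$ with $d\ge2$ cover $g_d\le\mu\le g_{d+1}-3$. The pairs $(d,2)$ with $d\ge3$ cover $g_d-2$ and $g_d-1$. As $g_2=4$, every $\mu\ge3$ occurs.

In each case $L$ is very ample. For $(2,1)$ it is $-2K_Y$ on a del Pezzo surface of degree $2$. For $(d,2)$ it is $-2K_Y+(d-2)H$, where $|-2K_Y|$ is free and embeds the curves $E_i$ contracted by $H$.
\end{proof}

\subsection{Rational equivalence}
Let $\mathcal Z_v$ be the free abelian group on the separable closed points of $X_v$. Let $G$ be the quotient of $\bigoplus_{v\in S}\mathcal Z_v$ by the subgroup generated by approximable \'etale subschemes. Brackets denote classes in $G$.

\begin{lem}\label{lem:chow}
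An element of $\mathcal Z_v$ that is rationally equivalent to zero vanishes in $G$.
\end{lem}

\begin{proof}
Transversal intersections of curves in $|aH|$ and $|bH|$, chosen at each place of $S$, form an approximable subscheme. Keeping the other places fixed, we see that the class $\eta(a,b)$ of such an intersection in $X_v$ depends only on $a$ and $b$.

Let $W\subset X_v$ be a finite local complete intersection. For large $a$, Bertini's theorem gives an intersection of type $(a,a)$ equal to $W\sqcup W^*$, with $W^*$ \'etale. If $W$ is \'etale, Lemma \ref{lem:open} shows that $[W]$ is unchanged when $W$ moves slightly. In general, an \'etale $W'$ near $W$ in the Hilbert scheme lies in a nearby complete intersection, whose residual part is near $W^*$. Thus $[W']=\eta(a,a)-[W^*]$ is independent of $W'$. Call this class $c(W)$. The function $c$ is additive on disjoint unions, and equals $\eta(a,b)$ on every finite intersection of type $(a,b)$.

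Fix a closed point $P$, possibly inseparable. For a system of parameters $f,g$ at $P$, write $c(f,g)$ for the value of $c$ on the scheme it defines at $P$. Perturbing $f,g,g'$ to transversal curves without a common point gives
\[
c(f,gg')=c(f,g)+c(f,g').
\]
This persists in the completed local ring $\kappa(P)[[s,t]]$, since the ideals involved are unchanged by truncation at high order. We claim that $c(f,g)$ is the colength of $(f,g)$ times $c(P)$. After exchanging $f$ and $g$ if needed, and subtracting a multiple of $f$ from $g$, we may assume $g=tg'$. Then $(f,t)=(s^i,t)$ for some $i$, so $c(f,g)=i\,c(P)+c(f,g')$. The claim follows by induction on the colength.

Extend $P\mapsto c(P)$ linearly to all zero-cycles. By the claim, the cycle of any finite intersection of type $(a,b)$ goes to $\eta(a,b)$. Now take a nonzero rational function on an integral curve. Embed the curve in a reduced $\Gamma\in|aH|$, and extend the function by $1$ on the other components. It is then a quotient of two forms of one degree $b$, neither vanishing on a component of $\Gamma$. Its divisor goes to $\eta(a,b)-\eta(a,b)=0$.
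\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}(1)]
By Corollary \ref{cor:tian}, the $Z_v$ are rationally equivalent to one global zero-cycle. By linkage as above, we may take it to be a difference of \'etale subschemes. Lemma \ref{lem:chow} gives $[Z]=0$. That is, $Z+\sum W_i=\sum A_j$ as cycles, with all $W_i$ and $A_j$ approximable.

Match each occurrence of a closed point on the left with one on the right, and move each matched pair slightly so that all points become distinct. By Lemma \ref{lem:open}, the $W_i$ and $A_j$ remain approximable. Lemma \ref{lem:cancel} shows that $Z$ is a limit of approximable subschemes.
\end{proof}

\subsection{Higher dimension}

\begin{prop}\label{prop:section}
Suppose $n\ge3$. Let $(o_v)\in X(K_S)$ be approximable, and let $\Sigma_v$ be a smooth section of $X_v$ by a $\PP^3$ through $o_v$. Then every $Z\in X^{(m)}(K_S)$ with $m\ge3$ and $Z_v\subset\Sigma_v$ is approximable.
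\end{prop}

\begin{proof}
By Lemma \ref{lem:open} there is a general $O\in X(K)$ close to $(o_v)$. We claim that the smooth surface sections through $O$ have geometric monodromy group $W(E_6)$. Take a general threefold section and a general pencil on it with $O$ in the base locus. By Lemma \ref{lem:geom}(1), this is a Lefschetz pencil. Its vanishing cycles span the primitive cohomology and are conjugate up to sign \cite[XVII, XVIII]{SGA}. They therefore generate an irreducible root subsystem of $E_6$ of rank $6$, which must be $E_6$.

The spaces $\PP^3$ through $O$ form a Grassmannian. By Chebotarev's theorem, every conjugacy class of $W(E_6)$ is the Frobenius class of a section at some auxiliary place. Weak approximation on the Grassmannian gives a section $\Sigma\ni O$ over $K$, close to each $\Sigma_v$, whose Galois group meets every conjugacy class. That group is $W(E_6)$, so $\Br\Sigma=\Br K$. By smoothness $Z_v$ deforms to a nearby subscheme of $\Sigma_{K_v}$, and Theorem \ref{thm:multi}(1) applies.
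\end{proof}

A general subscheme of length $3$ and a general rational point span a smooth surface section. So the proposition proves Theorem \ref{thm:multi}(2).

\section{Proof of Theorem \ref{thm:main}}

\subsection{From length four to length one}

\begin{lem}\label{lem:four}
For $v\in S$, let $\Sigma_v$ be a smooth section of $X_v$ by a $\PP^3$, and let $x_v\in\Sigma_v(K_v)$ lie on none of its lines. Let $Z_v$ be a general \'etale subscheme of length $3$ of the polar curve of $x_v$ in $\Sigma_v$. If $Z+x$ is approximable, then so is $x$.
\end{lem}

\begin{proof}
We construct an open subset $\mathcal W$ of a tower of projective bundles over an open subset of $X^{(4)}$, and a $K$-morphism $\Psi:\mathcal W\to X$. We then exhibit a point of $\mathcal W(K_v)$ above $Z_v+x_v$ with image $x_v$. This proves the lemma.

\emph{Construction.} Let $e_0,\dots,e_3\in X$ span a space $\PP(V)\cong\PP^3$ with smooth section $\Sigma$. Let $\tau_i$ be a linear form defining the tangent plane at $e_i$. Following \cite[\S4]{AS}, attach to $u=(u_{ij})\in\bigwedge^2V$ the vectors $u_i=\sum_ju_{ij}e_j$, and impose
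\begin{equation}\label{eq:u}
\tau_i(u_i)=0\qquad(i=0,\dots,3).
\end{equation}
The solution space does not depend on the order or scaling of the $e_i$. Where these conditions are independent, it is a vector bundle of rank two.

If all $u_i\neq0$, they define a scheme $\Delta\subset\Sigma$ of length $8$, made of four tangent vectors. Every symmetric bilinear form $b$ satisfies $\sum_ib(e_i,u_i)=0$. So the quadrics containing $\Delta$ form a space of dimension at least $3$. Restrict to the open set where the dimension is $3$, and choose two such quadrics $Q_1,Q_2$ with $Q_1\cap Q_2\cap\Sigma$ finite.

Let $\Delta'$ be the scheme of length $4$ residual to $\Delta$ in this intersection. By the Cayley--Bacharach theorem \cite[CB7]{EGH},
\[
h^0(\mathcal I_{\Delta'}(1))=h^1(\mathcal I_\Delta(2))=1 .
\]
So $\Delta'$ lies in a unique plane $\Pi$. Require $\Pi\cap Q_1\cap\Sigma$ to be finite, and let $D$ be the scheme of length $2$ residual to $\Delta'$ in it. Require that the line spanned by $D$ not lie in $\Sigma$, and let $\Psi$ be its residual point. All these requirements are open, and they define $\mathcal W$. Linkage in a flat family of finite complete intersections preserves flatness, so $\Psi$ is a morphism.

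\emph{The special point.} Take $e_0=x_v$, and let $e_1,e_2,e_3$ be the points of $Z_v$. For $i=1,2,3$, the line $\ell_i=e_0e_i$ cuts out $e_0+2e_i$.

A linear relation among the conditions \eqref{eq:u} gives a nonzero symmetric matrix $b_{ij}=\lambda_i\tau_i(e_j)$ with $b_{i0}=0$. This is a conic meeting the branch quartic doubly at the images of $e_1,e_2,e_3$. For general $Z_v$ there is none: on a curve of genus $3$ with canonical class $\omega$, the class $2\omega-2Z_v$ is general of degree $2$, hence not effective.

Take $u=e_0\wedge\xi$, with $\xi$ general in the tangent plane at $e_0$. For $i\geq1$ the vector $u_i$ points along $\ell_i$, so \eqref{eq:u} holds. The quadrics through $\Delta$ are exactly the cones with vertex $e_0$ containing $\ell_1,\ell_2,\ell_3$. They form a space of dimension $3$. Two general ones meet in these lines and in a line $\ell_4\ni e_0$ transversal to $\Sigma$.

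As a cycle, $\Delta'=e_0+\ell_4\cdot\Sigma$. Hence $\Pi\supset\ell_4$, and $\Pi\cap Q_1=\ell_4\cup\ell_5$ with $e_0\in\ell_5$. For $Q_1$ general in the pencil, $\ell_5$ is either a general line of $\Pi$ through $e_0$, or one of $\ell_1,\ell_2,\ell_3$. In both cases $D=(\ell_5\cap\Sigma)\setminus\{e_0\}$. Thus $\Psi=e_0$.
\end{proof}

\subsection{The induction and the reduction}
Let $k$ be a finite separable extension of some $K_v$. Call $x\in X(k)$ \emph{tangential} if $P_x$ has a smooth $k$-point. This is an open condition. Let $\mathcal D_0(k)$ be the closure of the set of tangential points. If $f_x$ has a smooth zero over $k$, then so does $f_{x'}$ for general $x'$ near $x$. By Lemma \ref{lem:geom}(1) it has one with $z\ne0$, and so $x\in\mathcal D_0(k)$.

Let $\mathcal D_{i+1}(k)$ be the closure of the set of points $x'\circ x''$, where $x',x''$ are either two points of $\mathcal D_i(k)$, or conjugate points of $\mathcal D_i(k')$ for a quadratic extension $k'/k$. A general tangential point lies on a nodal plane section. A line through it and a second point of that curve writes it as $x'\circ x''$ with $x',x''$ tangential. Hence $\mathcal D_0\subset\mathcal D_1\subset\cdots$.

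For surfaces we must keep track of the Brauer group. Let $h$ be the class of the intersection with a line. Fix a general rational point $O$ on a nodal plane section over $K$, so that $3O=h$ in $\CH_0(X)$. Call $x\in X(K_S)$ \emph{admissible} if there are $a_v\in A_0(X_v)\{3\}$, for $v\notin S$, which together with the $x_v-O$ are orthogonal to $\Br(X)\{3\}$. This is an open condition, and it holds on the image of the Brauer--Manin set. For $n\ge3$, call every point admissible.

\begin{lem}\label{lem:base}
\begin{enumerate}
\item Every admissible $x\in\prod_{v\in S}\mathcal D_0(K_v)$ is approximable.
\item If $n\ge3$ and each $P_{x_v}$ has a smooth point over a cubic \'etale $K_v$-algebra, then $x$ is approximable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $x_v\in T_{y_v}$, with the pair $(x_v,y_v)$ general.

Suppose $n\ge3$. Choose a general approximable point $(o_v)$ and a general $\PP^3$ through $x_v,y_v,o_v$. Take for $Z_v$ three general points near $y_v$ on the polar curve of this section. Proposition \ref{prop:section} and Lemma \ref{lem:four} give the result.

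Suppose $n=2$. Since $x_v-O=-2(y_v-O)$, the family formed by the $x_v$ and the $O+a_v$ is orthogonal to all of $\Br X$. Let $x_v^*$ be the third point on the tangent line at $x_v$ to the nodal curve $X\cap T_{y_v}$. For general $t_v\in X\cap T_{x_v}$, take for $Z_v$ three general points of $P_{t_v}$ near $x_v$. Then $Z_v+t_v$ pairs with $\Br X$ as $3x_v+t_v=h+x_v$ does. By Theorem \ref{thm:multi}(1) and Lemma \ref{lem:four}, $t$ is approximable. Letting $t\to x^*$, so is $x^*$.

It remains to pass from $x^*$ to $x$. Put $y'=y\circ O'$ for a general $O'\in X(K)$. A $K$-line through $O'$ close to the lines $O'y_v$ cuts out a point over a quadratic \'etale algebra $L$, close to $(y,y')$. The tangent section at that point is an $L$-rational curve, so it satisfies weak approximation. Hence $t\circ t'$ is approximable for $t\in\{x,x^*\}$ and general $t'\in X\cap T_{y'}$. The case $t=x^*$ shows that $t'=x^*\circ(x^*\circ t')$ is approximable. Then so is $x=t'\circ(x\circ t')$.

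(2) Consider the tuples $(x,y_1,y_2,y_3)$ with each $y_i$ a smooth point of $P_x$. They form a variety smooth over $X$, and it is geometrically irreducible by Lemma \ref{lem:geom}(1). By hypothesis a twist of it by a permutation action has a $K_v$-point above $x_v$. Move this point into general position. It then spans a surface section $\Sigma_v$ as in Lemma \ref{lem:four}. The surfaces $\Sigma_v$ contain points of $\mathcal D_0(K_v)$, which form an approximable family by (1). Apply Proposition \ref{prop:section} and Lemma \ref{lem:four} again.
\end{proof}

\begin{lem}\label{lem:induct}
For all $i$, every admissible $x\in\prod_{v\in S}\mathcal D_i(K_v)$ is approximable.
\end{lem}

\begin{proof}
We use induction on $i$, for all finite separable extensions of $K$ at once. We may assume that $x_v$ is residual to a point $x_v'$ over a quadratic \'etale algebra $L_v$, with components in $\mathcal D_{i-1}$. Choose a quadratic extension $L/K$ with $L\otimes K_v\cong L_v$ for $v\in S$. It suffices to show that $x'$ is admissible over $L$. Indeed, it is then a limit of $L$-points, and their residual points are $K$-points converging to $x$.

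Only $n=2$ needs an argument. By imposing ramification at an auxiliary place, take $L$ linearly disjoint from the field of the $27$ lines. Then $\Br X$ surjects onto $\Br X_L/\Br L$. The norm of $x_v'-O$ is $h-x_v-2O=-(x_v-O)$. Above $v\notin S$, use the restriction of $-a_v/2$, whose norm is $-a_v$. The projection formula gives the required orthogonality.
\end{proof}

\subsection{The special fiber}
Let $v$ be a place of mild reduction of type (a), (b) or (c). Write $\OO_v=\kappa[[\pi]]$, let $Y$ be the special fiber, and denote the reductions of points and forms by bars.

In case (a), write $F=F_0+\pi F_1$ with $F_0$ defined over $\kappa$. Regularity says that $\bar F_1$ has no zero on the singular locus of $Y$. So in all three cases that locus is finite, and $Y$ is normal and geometrically integral. In case (a), every local point reduces to a smooth point of $Y$.

\begin{lem}\label{lem:smooth}
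If $x\in X(K_v)$ reduces to a smooth point of $Y$, then $x\in\mathcal D_i(K_v)$ for some $i$.
\end{lem}

\begin{proof}
First let $n=2$ and let $Y$ be a cone, so that we are in case (a). Then $F=F_0(u)+\pi F_1(u,w)$, with $F_0$ a smooth ternary cubic and $F_1(0,1)$ a unit. For $a\in\OO_v^3$,
\[
F\bigl(x+t(\pi a,1)\bigr)=\pi t(\alpha+\beta t+\gamma t^2).
\]
Modulo $\pi$, the coefficient $\alpha$ is a nonconstant affine function of $a$, while $\beta$ and $\gamma\ne0$ are constant. By Hensel's lemma $\beta^2-4\alpha\gamma$ has a smooth zero. So $f_x$ has one, and $x\in\mathcal D_0$. We exclude this case from now on.

\emph{Step 1: at a general point of $\overline Y$, the branch quartic is reduced and is not a product of two quadrics.} For $n\ge3$ this holds because a general surface section is smooth. For $n=2$, the blow-up of the point is a normal finite double cover of $\PP^2$, so the quartic is reduced. Suppose it equals $g_1g_2$, with $g_1,g_2$ conics. Then $g_1/z^2$ has even divisor on the cover and is not a square there. Hence $\operatorname{Cl}(\overline Y)$ has $2$-torsion. The torsion of this group is that of $E_6$ modulo the root lattice of the singularities. It has even order only for $4A_1\subset D_4$, $2A_1+A_3\subset D_5$ and $A_1+A_5\subset E_6$, which are excluded.

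\emph{Step 2: enlarging the residue field.} Choose the coordinates in \eqref{eq:F} over $\OO_v$. If $\bar f_x$ has a smooth $\kappa$-zero, then $x\in\mathcal D_0$. Suppose it has none. We show that $\bar f_x$ takes a nonsquare value.

Since $Y$ is geometrically integral, $\bar f_x$ is not a constant times a square. As $|\kappa|\ge5$, a change of variables gives
\[
\bar f_x=c\,(t^4+a_2t^2+a_3t+a_4),
\]
with $a_i$ a form of degree $i$ in the other variables. One of $a_3$ and $a_2^2-4a_4$ is nonzero, and so is nonzero at a $\kappa$-point. Thus on some $\kappa$-line the restriction $\phi$ of $\bar f_x$ is not a constant times a square. It has no simple root in $\kappa$, and at most one multiple root.

Suppose all values of $\phi$ are squares. If the geometrically integral curve $s^2=\phi$ is smooth, it has genus one and $2|\kappa|+2$ points, contradicting Hasse's bound. If it is singular, its normalization has genus zero and at least $2|\kappa|$ points, which is also impossible.

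A nonsquare value gives a line through $x$ with transversal reduction, whose other two points are conjugate over the unramified quadratic extension. They reduce to smooth points of $Y$, and it suffices to prove the lemma for them.

\emph{Step 3.} Repeat Step 2. Either we reach a point of $\mathcal D_0$, or the residue field becomes as large as we like. In the second case, the Lang--Weil estimates give a nonsquare value off any hypersurface of bounded degree. So we can make the next point reduce into the open set of Step 1. There the quartic has a geometrically irreducible factor of multiplicity one defined over the residue field, since otherwise it would be geometrically a product of two quadrics. By Lang--Weil it has a smooth rational zero, and the point lies in $\mathcal D_0$.
\end{proof}

\begin{lem}\label{lem:sing}
In cases \textup{(b)} and \textup{(c)}, if $x\in X(K_v)$ reduces to a singular point of $Y$, then $P_x$ has a smooth point over the unramified cubic extension of $K_v$.
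\end{lem}

\begin{proof}
In \eqref{eq:F} we now have $\bar z=0$. So $P_x$ reduces to the cone over the complete intersection $\Lambda=\{\bar Q=\bar C=0\}\subset\PP^n$. By Hensel's lemma it suffices to find a smooth point of $\Lambda$ over the field $\FF$ with $N=|\kappa|^3\ge125$ elements. Singular points of $\Lambda$ at which $d\bar Q\neq0$ correspond to the other singular points of $Y$. Taking $\bar Q$ as a local coordinate shows that nodes correspond to nodes.

In case (b), $\Lambda$ is a curve of type $(3,3)$ on a smooth quadric, with at most four nodes. Two curves of degree $3$ whose types add up to $(3,3)$ have intersection number at least $5$. So Frobenius has an orbit of odd size on the geometric components of $\Lambda$. As the total degree is $6$, it has one of size $1$ or $3$. Hence some component is defined over $\FF$. Its genus is at most $4$, so it contains at least $N+1-8\sqrt N-8>0$ smooth $\FF$-points of $\Lambda$.

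In case (c), the $ADE$ condition says that $\bar Q$ has corank at most $2$, and that $\bar C$ is nonzero on its kernel if the corank is $2$. So the surface $\Lambda$ has finitely many singular points, and its general hyperplane section is smooth. The hyperplanes giving singular sections lie in the zero set of the discriminant. This is a nonzero form of degree at most $42$, the class of a smooth surface of type $(2,3)$. Since $N>42$, some hyperplane over $\FF$ cuts out a smooth curve of genus $4$. That curve has at least $N+1-8\sqrt N>0$ points, and they are smooth on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=2$, combine Lemmas \ref{lem:smooth} and \ref{lem:induct}.

For $n\ge5$ and general $x\in X(K_v)$, the nondegenerate form $Q|_{z=0}$ has at least five variables. It is therefore isotropic, with Zariski dense zeros. By Lemma \ref{lem:geom}(1), one of them has $C\ne0$, and this is a smooth zero of $f_x$. So $\mathcal D_0(K_v)=X(K_v)$, and Lemma \ref{lem:base}(1) applies.

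Let $n=3$ or $4$. For $S'\subset S$, put
\[
\mathcal A(S')=\prod_{v\in S'}X(K_v)\times\prod_{v\in S\setminus S'}\mathcal D_0(K_v).
\]
Every point of $\mathcal A(\{v\})$ is approximable. If its $v$-component has smooth reduction, use Lemmas \ref{lem:smooth} and \ref{lem:induct}. Otherwise use Lemmas \ref{lem:sing} and \ref{lem:base}(2), with the split cubic algebra at the other places.

For disjoint $S_1$ and $S_2$, a dense set of points $x\in\mathcal A(S_1\cup S_2)$ can be written as $a\circ b$ with $a\in\mathcal A(S_1)$ and $b\in\mathcal A(S_2)$. At $v\in S_1$, take $b_v$ general tangential and $a_v=x_v\circ b_v$. At $v\in S_2$, exchange the roles of $a$ and $b$. Elsewhere, write a general tangential point as the composite of two such points. By induction on $|S'|$, every point of $\mathcal A(S)=X(K_S)$ is approximable.
\end{proof}

\end{document}
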